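# A Sharp Entropy Comparison and the High-SNR Noisy-Interference Threshold for Gaussian Interference Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sharp inequality is proved that compares output entropy under arbitrary zero-mean additive noise with output entropy under Gaussian noise. For the two-user Gaussian interference channel, it gives a new outer bound and a larger regime in which treating interference as noise achieves the sum-rate capacity. This regime strictly contains those of Shang, Kramer and Chen and of Tan and Jafar. It is asymptotically exact as both interference-to-noise ratios grow: the threshold is $\max\{b(1+aP_2)^2,\,a(1+bP_1)^2\}=e$. On symmetric channels the earlier conditions reach $1/4$ and $1$ in place of $e$. The outer bound also gives the sum-rate capacity, up to a vanishing error, when the interference-to-noise ratio scales as the square root of the signal-to-noise ratio. The exact threshold at finite powers is not determined.

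## I. Introduction

We study the two-user Gaussian interference channel (IC)
$$Y_1=X_1+\sqrt a\,X_2+Z_1,\qquad Y_2=\sqrt b\,X_1+X_2+Z_2,$$
with standard Gaussian noises. Each transmitter maps its own message to a length-$n$ codeword, subject to $\mathbb E|X_i|^2\le nP_i$. Following [1], we call this channel IC$(a,b,P_1,P_2)$. Throughout, $0<a,b<1$ and $P_1,P_2>0$, logarithms are natural, and $C$ is the sum-rate capacity.

Gaussian codebooks of powers $p_1,p_2$, with each receiver treating interference as noise (TIN), achieve the sum rate
$$R(p_1,p_2)=\frac12\log\Big(1+\frac{p_1}{1+ap_2}\Big)+\frac12\log\Big(1+\frac{p_2}{1+bp_1}\Big).$$
We say that the IC has *noisy interference* if $C=R(P_1,P_2)$. Put
$$B_1=1+aP_2,\quad B_2=1+bP_1,\quad A_i=P_i+B_i,\quad u_1=\sqrt b\,B_1,\quad u_2=\sqrt a\,B_2 .$$

The capacity region is known for strong interference [5], [6]. For weak interference it is known to within a constant gap [7], and the IC is known to have noisy interference in the following cases.

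- Shang, Kramer and Chen [1], Motahari and Khandani [2], and Annapureddy and Veeravalli [3] used genie-aided bounds to cover
$$u_1+u_2\le1. \tag{1}$$
- Tan and Jafar [4, Theorem 2] recently covered the larger region
$$u_1^2+\frac{u_2^2}{B_2}\le1,\qquad u_2^2+\frac{u_1^2}{B_1}\le1. \tag{2}$$
This contains the quarter disk $u_1^2+u_2^2\le1$, which they show is the best condition that depends on $(u_1,u_2)$ alone. A footnote in [4] mentions integral tests that indicate a further enlargement. We have not seen those tests.

In the other direction, time sharing with power control can beat TIN [8], [9]. A band of undecided channels lies between (2) and the region where this happens [4, Fig. 2].

In this paper we enlarge (2), and we show that the new region is asymptotically exact when both interference-to-noise ratios (INRs) are large. As in [4], we compare each output with the interference-plus-noise term that carries the same codeword, and we use that the inputs may be centered. The new ingredient is the sharp form of this comparison (Lemma 3). To prove it, we let the additive noise depend on the input, keeping only its conditional mean equal to zero. The worst such noise is strongly log-concave, so it obeys the improved logarithmic Sobolev inequality of Fathi, Indrei and Ledoux [10]. We then vary an exponent along a heat flow, in the manner of Gross [11]. Nakamura and Tsuji [12] use a heat-flow argument of a similar kind for the Blaschke–Santaló inequality. Polyanskiy and Wu [13] earlier compared entropies under Gaussian and non-Gaussian interference by transport methods.

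Section II states the results and Section III proves them. Section IV gives numerical examples, and Section V describes what remains open.

## II. Main Results

### A. General outer bound

Define
$$g(q)=\begin{cases}q/(2e),&0\le q\le e,\\[2pt] \frac12\log q,&q\ge e.\end{cases}$$

**Theorem 1.** *Every achievable rate pair of IC$(a,b,P_1,P_2)$ satisfies*
$$R_1+R_2\le\frac12\log\frac1{ab}+g(bB_1)+g(aB_2). \tag{3}$$

*Remark 1:* The corresponding genie-aided bound of [7] has the same form, with $\frac12\log(1+bB_1-1/B_2)$ and $\frac12\log(1+aB_2-1/B_1)$ in place of the two values of $g$. Since $g(q)<\frac12\log(1+q)$ for $q>0$, the bound (3) is the smaller one when $bB_1$ and $aB_2$ are fixed and the INRs are large.

### B. Sum-rate capacity for noisy interference

For $0\le x<1$ let
$$\Lambda(x)=\sum_{k\ge1}\frac{x^k}{k+1}=\frac1x\log\frac1{1-x}-1 .$$
Put $x_i=P_i/A_i$ and
$$m_1=\frac{bA_1}{B_2}=1-\frac{1-bB_1}{B_2},\qquad m_2=\frac{aA_2}{B_1}=1-\frac{1-aB_2}{B_1}. \tag{4}$$

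**Theorem 2.** *Suppose there are $\mu_1,\mu_2$ with $m_i\le\mu_i<1$ such that*
$$\frac{m_i}{\mu_i}\Lambda(m_ix_i)+\Lambda(\mu_jx_i)\le\Lambda(x_i),\qquad (i,j)=(1,2),\,(2,1). \tag{5}$$
*Then the sum-rate capacity of IC$(a,b,P_1,P_2)$ is*
$$C=\frac12\log\Big(1+\frac{P_1}{1+aP_2}\Big)+\frac12\log\Big(1+\frac{P_2}{1+bP_1}\Big).$$

*Remark 2:* The choice $\mu_i=m_i$ gives a test with no free parameters:
$$m_1,m_2<1,\qquad \Lambda(m_1x_i)+\Lambda(m_2x_i)\le\Lambda(x_i),\quad i=1,2. \tag{6}$$
For a symmetric IC, with $a=b$, $P_i=P$, $B=1+aP$ and $A=P+B$, this reads
$$2B\log B-aP\le aA\log(A/B). \tag{7}$$

*Remark 3:* The region (2) lies in the interior of (6). To see this, let
$$\psi(z)=\Lambda(1-e^{-z})=z-1+\frac z{e^z-1}=\frac z2-1+\frac z2\coth\frac z2 . \tag{8}$$
For $i=1$, the inequality in (6) is $\psi(z')+\psi(z'')\le\psi(z)$, where
$$e^{z}=\frac{A_1}{B_1},\qquad e^{z'}=B_2,\qquad e^{z''}=\frac{A_1B_1}{B_1^2+P_1(1-aB_2)} . \tag{9}$$
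Now (2) implies $m_1,m_2<1$ by (4), and its first inequality is equivalent to $z'+z''\le z$. The function $\psi$ is increasing and strictly convex with $\psi(0)=0$. Hence $\psi(z')+\psi(z'')<\psi(z'+z'')\le\psi(z)$. The case $i=2$ is symmetric.

### C. The threshold at high INR

Let $\lambda_i$ be the partial derivatives of $R$ at $(P_1,P_2)$:
$$2\lambda_1=\frac{1-m_1}{A_1}+\frac b{A_2},\qquad 2\lambda_2=\frac{1-m_2}{A_2}+\frac a{A_1}. \tag{10}$$

**Theorem 3.** *(i) If IC$(a,b,P_1,P_2)$ has noisy interference, then*
$$R(p_1,p_2)\le R(P_1,P_2)+\lambda_1(p_1-P_1)+\lambda_2(p_2-P_2)\quad\text{for all }p_1,p_2\ge0, \tag{11}$$
*and consequently*
$$\frac1{u_1^2}+\frac1{B_2}\ge\frac1e,\qquad \frac1{u_2^2}+\frac1{B_1}\ge\frac1e. \tag{12}$$

*(ii) For every $\epsilon>0$ there is a $B_0$ such that the following holds for every IC with $\min\{B_1,B_2\}\ge B_0$. The IC has noisy interference if $\max\{u_1^2,u_2^2\}\le e-\epsilon$, and it does not if $\max\{u_1^2,u_2^2\}\ge e+\epsilon$.*

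*Remark 4:* Condition (11) is the familiar power-control test [8], [9]. For a symmetric IC it implies
$$\log\frac A{B^3}+1\ge\frac{1+2P}{AB}, \tag{13}$$
which is the curve drawn in [4, Fig. 2]. The new part of Theorem 3 is the matching sufficiency in (ii).

*Remark 5:* For symmetric ICs with $P\to\infty$, the noisy-interference regime therefore ends at $a=(e^{1/3}+o(1))P^{-2/3}$. Channels on which $aP$ stays bounded are eventually covered by (1).

### D. Sum-rate capacity at the critical scaling

For symmetric ICs with $\mathrm{INR}=\mathrm{SNR}^\alpha$, the bounds of [7] meet asymptotically when $0<\alpha<1/2$ and when $1/2<\alpha<2/3$. At $\alpha=1/2$ they leave a constant gap, which Theorem 1 closes.

**Theorem 4.** *Let $a,b\to0$ with $abP_2\to q_1$ and $abP_1\to q_2$, where $0<q_1,q_2<\infty$. Then*
$$C=\frac12\log\frac1{ab}+g(q_1)+g(q_2)+o(1).$$

In this limit TIN achieves only $\frac12\log\frac1{ab}+o(1)$.

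### E. State of the art

Table I compares the conditions at high INR.

**Table I. Noisy-interference conditions as $B_1,B_2\to\infty$.**

| Result | Type | Limiting region | Symmetric limit of $a^3P^2$ |
|---|---|---|---|
| [1]–[3] | sufficient | $u_1+u_2\le1$ | $1/4$ |
| [4] | sufficient | $\max_i u_i^2\le1$ | $1$ |
| Theorem 2 | sufficient | $\max_i u_i^2\le e$ | $e$ |
| Theorem 3(i) | necessary | $\max_i u_i^2\le e$ | $e$ |

## III. Proofs of the Main Results

All vectors are in $\mathbb R^n$. We write $\gamma_s$ for the law $\mathcal N(0,s\mathbf I)$ and for its density. The vector $G_s$ has law $\gamma_s$ and is independent of all other variables. The relative entropy of a random vector $U$ from $\gamma_s$ is
$$D_s(U)=-h(U)+\frac n2\log(2\pi s)+\frac{\mathbb E|U|^2}{2s}. \tag{14}$$

We begin with two known facts and include their short proofs. The first is a maximal-correlation bound of Klartag and Ordentlich [14].

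**Lemma 1.** *Let $Y$ have a smooth density $e^{-\varphi}$ with $\nabla^2\varphi\succeq\kappa\mathbf I$, $\kappa>0$. If $f(Y)$ is a square-integrable vector with mean zero, then*
$$\mathbb E\big|\mathbb E[f(Y)\mid Y+G_t]\big|^2\le\frac{\mathbb E|f(Y)|^2}{1+\kappa t}.$$
*Equality holds if $Y\sim\gamma_{1/\kappa}$ and $f$ is linear.*

*Proof.* For a bounded scalar function $k$, let $\bar k(y)=\mathbb E\,k(y+G_t)$. Then $\nabla\bar k(y)=\mathbb E[k(y+G_t)G_t]/t$, so Bessel's inequality gives $\operatorname{Var}k(y+G_t)\ge t|\nabla\bar k(y)|^2$. The Brascamp–Lieb inequality [15] gives $\mathbb E|\nabla\bar k(Y)|^2\ge\kappa\operatorname{Var}\bar k(Y)$. By the law of total variance,
$$\operatorname{Var}k(Y+G_t)\ge(1+\kappa t)\operatorname{Var}\bar k(Y).$$
Thus conditional expectation, from mean-zero functions of $Y+G_t$ to functions of $Y$, has squared norm at most $1/(1+\kappa t)$. So does its adjoint, which we apply to each component of $f$. The equality case follows from $\mathbb E[Y\mid Y+G_t]=(Y+G_t)/(1+\kappa t)$. ∎

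Call a density *regular* if its logarithm equals $-\kappa|y|^2/2$, for some $\kappa>0$, plus a smooth function with bounded gradient and Hessian.

**Lemma 2.** *Let $Y$ have a regular density $f$. Let $\phi$ be the density of $\mathcal N(v,s\mathbf I)$ and put $\xi=\nabla\log(f/\phi)$. Then*
$$\partial_sD(f\|\phi)=-\tfrac12\,\mathbb E\big[|\xi(Y)|^2+\operatorname{div}\xi(Y)\big], \tag{15}$$
$$D(f\|\phi)=\frac12\int_0^\infty\frac{s^2}{(s+t)^2}\,\mathbb E\big|\mathbb E[\xi(Y)\mid Y+G_t]\big|^2\,dt. \tag{16}$$

*Proof.* We may take $v=0$. By (14) and integration by parts,
$$\partial_sD=\frac n{2s}-\frac{\mathbb E|Y|^2}{2s^2}=-\frac12\,\mathbb E\langle Y/s,\xi(Y)\rangle .$$
Substituting $y/s=\xi(y)-\nabla\log f(y)$ and integrating by parts again gives (15).

Let $Y_t=Y+G_t$ have density $f_t$, and put $\xi_t=\nabla\log(f_t/\gamma_{s+t})$. De Bruijn's identity and (14) give
$$\frac d{dt}D_{s+t}(Y_t)=-\frac12\,\mathbb E|\xi_t(Y_t)|^2 .$$
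The quantity $D_{s+t}(Y_t)$ tends to $D_s(Y)$ as $t\to0$ and to $0$ as $t\to\infty$. Finally,
$$\mathbb E[\nabla\log f(Y)\mid Y_t]=\nabla\log f_t(Y_t),\qquad \mathbb E[Y\mid Y_t]=Y_t+t\nabla\log f_t(Y_t),$$
so $\mathbb E[\xi(Y)\mid Y_t]=\frac{s+t}s\,\xi_t(Y_t)$. This proves (16). ∎

The next lemma is the main tool. It says that a certain comparison holds for every input as soon as it holds for the zero input.

**Lemma 3.** *Let $P>0$, $0<B<T$, $\beta_0>0$ and $1\le\alpha\le(P+T)/(P+B)$. Put $x_B=P/(P+B)$ and $x_T=P/(P+T)$. The inequality*
$$D_{P+B}(V+W)+\beta_0D_B(W)\ge\alpha D_{P+T}(V+G_T) \tag{17}$$
*holds for every finitely valued $V$ and every zero-mean, square-integrable $W$ independent of $V$ if and only if*
$$x_B\Big[\Lambda(x_B)-\Lambda\Big(\frac{x_B}{1+\beta_0}\Big)\Big]\ge\alpha\,x_T\Lambda(x_T). \tag{18}$$

The converse in [4] rests on an inequality of the form (17), with the largest allowed $\alpha$ and a sufficient value of $\beta_0$. Lemma 3 identifies the least possible $\beta_0$.

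*Proof.* Let $V$ take the values $v_j$ with probabilities $\pi_j>0$, and let $J$ be the index with $V=v_J$. For parameters $\beta,s>0$ put
$$A=P+s,\qquad \rho=\frac\beta{1+\beta},\qquad \kappa=\frac\rho s+\frac{1-\rho}A,$$
and let $\phi_j$ be the density of $\mathcal N(v_j,s\mathbf I)$.

**Step 1: A relaxed problem.** Call a family of densities $\nu=(\nu_j)$ *admissible* if each $\nu_j$ has mean $v_j$, finite second moment and finite entropy. Let $Y$ have density $\nu_j$ given $J=j$. Define
$$D_Y=D_A(Y),\qquad D_W=\sum_j\pi_jD(\nu_j\|\phi_j),\qquad F(\beta,s)=\inf_\nu\,(D_Y+\beta D_W).$$
Taking $\nu_j$ to be the law of $v_j+W$ shows that the left side of (17) is at least $F(\beta_0,B)$. (If $D_B(W)=\infty$, there is nothing to prove.) Taking $\nu_j=\phi_j$ gives
$$0\le F(\beta,s)\le D_{P+s}(V+G_s). \tag{19}$$

Apart from the term $\frac n2\log(2\pi A)+\frac{n\beta}2\log(2\pi s)$, the objective is affine in $(1/A,\beta,\beta/s)$. Its infimum is finite for every positive value of this triple, because relative entropies are nonnegative. A finite concave function on an open convex set is locally Lipschitz, so $F$ is locally Lipschitz.

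For $V=0$, the maximum-entropy principle shows that the minimizer is $\gamma_{1/\kappa}$. Writing $x=P/(P+s)$, the minimum is
$$F_0(\beta,s)=\frac n2\big[(1+\beta)\log\kappa+\log A+\beta\log s\big]=\frac n2\,x\Big[\Lambda(x)-\Lambda\Big(\frac x{1+\beta}\Big)\Big]. \tag{20}$$
Also $D_{P+T}(G_T)=\frac n2x_T\Lambda(x_T)$. Hence (18) is necessary. We now prove that it is sufficient.

**Step 2: The minimizer.** For $c_j\in\mathbb R$ and $\theta_j\in\mathbb R^n$ put
$$L_j(y)=e^{c_j+\langle\theta_j,y-v_j\rangle}\frac{\phi_j(y)}{\gamma_A(y)},\qquad L=\sum_j\pi_jL_j,\qquad H(c,\theta)=\rho\sum_j\pi_jc_j-\int L^\rho\gamma_A\,dy .$$
The integrand has Gaussian tails, so $H$ is finite and differentiable.

We have $\int L_j^\rho\gamma_A\,dy=e^{\tau_j}$ with $\tau_j=\rho c_j+Q_j(\theta_j)$, where $Q_j$ is a quadratic polynomial with positive definite leading part. By concavity $L^\rho\ge\sum_j\pi_jL_j^\rho$, so
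$$H\le\sum_j\pi_j\big[\tau_j-e^{\tau_j}-Q_j(\theta_j)\big].$$
The right side tends to $-\infty$ as $(c,\theta)\to\infty$. Hence $H$ has a maximizer, which we fix.

Setting the derivatives in $c_j$ and $\theta_j$ to zero shows that $\nu_j=L^{\rho-1}L_j\gamma_A$ has mass one and mean $v_j$. The mixture of these densities is $q=\sum_j\pi_j\nu_j=L^\rho\gamma_A$. Since $\beta(1-\rho)=\rho$,
$$\log\frac q{\gamma_A}+\beta\log\frac{\nu_j}{\phi_j}=\beta\big(c_j+\langle\theta_j,y-v_j\rangle\big). \tag{21}$$
By (21), the objective at any admissible $\tilde\nu$ with mixture $\tilde q$ equals
$$\beta\sum_j\pi_jc_j+D(\tilde q\|q)+\beta\sum_j\pi_jD(\tilde\nu_j\|\nu_j).$$
So $\nu$ is the minimizer.

Next, $\log L=-\frac12(\frac1s-\frac1A)|y|^2+\ell(y)$, where $\ell$ is the logarithm of a finite sum of exponentials of affine functions. The function $\ell$ is convex and has bounded gradient and Hessian. Therefore
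$$-\log\nu_j=\frac\kappa2|y|^2+(1-\rho)\ell(y)+\text{affine},\qquad -\log q=\frac\kappa2|y|^2-\rho\,\ell(y)+\text{const}.$$
All these densities are regular, and each $\nu_j$ satisfies the hypothesis of Lemma 1 with the constant $\kappa$.

**Step 3: Estimates at the minimizer.** Put $\xi=\nabla\log(q/\gamma_A)$ and $\zeta_j=\nabla\log(\nu_j/\phi_j)$. Because $\nu_j$ has mean $v_j$, we have $\mathbb E[\zeta_J(Y)\mid J]=0$. Differentiating (21) gives
$$\xi=\beta\theta_j-\beta\zeta_j. \tag{22}$$
With $\Xi=\beta^2\,\mathbb E|\theta_J|^2$ and $\mathcal I=\mathbb E|\zeta_J(Y)|^2$, it follows that $\mathbb E|\xi(Y)|^2=\Xi+\beta^2\mathcal I$.

Apply (15) to $q$ and to each $\nu_j$. The divergence terms cancel by (22). So, with $\nu$ and $\beta$ held fixed,
$$\partial_s(D_Y+\beta D_W)=-\tfrac12\Xi-\tfrac12\beta(1+\beta)\mathcal I. \tag{23}$$

Let
$$K(r)=\int_0^\infty\frac{r^2\,dt}{(r+t)^2(1+\kappa t)} .$$
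Applying (16) and Lemma 1 to each $\nu_j$ gives
$$2D_W\le K(s)\,\mathcal I. \tag{24}$$
This is the inequality of [10, Theorem 1], rescaled.

To bound $D_Y$ we condition on $J$ as well. Jensen's inequality, (22) and Lemma 1 give
$$\mathbb E\big|\mathbb E[\xi(Y)\mid Y+G_t]\big|^2\le\Xi+\beta^2\,\mathbb E\big|\mathbb E[\zeta_J(Y)\mid J,Y+G_t]\big|^2\le\Xi+\frac{\beta^2\mathcal I}{1+\kappa t}.$$
By (16),
$$2D_Y\le A\,\Xi+\beta^2K(A)\,\mathcal I. \tag{25}$$

When $V=0$, the minimizer is $\gamma_{1/\kappa}$, and $\xi$ and $\zeta_1$ are nonzero linear maps. In that case $\Xi=0$, $\mathcal I>0$, and both (24) and (25) are equalities.

**Step 4: A monotone path.** Choose $\vartheta\in[0,1]$ with $\alpha=\big((P+T)/(P+B)\big)^\vartheta$. By (20),
$$\Gamma(\beta,s):=(P+s)^\vartheta F_0(\beta,s)=\frac n2P^\vartheta x^{1-\vartheta}\sum_{k\ge1}\frac{x^k}{k+1}\big(1-(1+\beta)^{-k}\big).$$
Thus $\partial_\beta\Gamma>0$, $\partial_s\Gamma<0$ and $\Gamma(0,s)=0$. The limit $\Gamma(\infty,s)$ is finite and strictly decreasing in $s$. Hence for $B\le s<T$ the equation
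$$\Gamma(\beta(s),s)=\Gamma(\infty,T)$$
defines a smooth function $\beta(s)$, with $\beta'(s)>0$ and $\beta(s)\to\infty$ as $s\uparrow T$. Condition (18) says exactly that $\beta(B)\le\beta_0$.

The function $\Phi(s)=(P+s)^\vartheta F(\beta(s),s)$ is locally Lipschitz. Let $s$ be a point where it is differentiable. Freezing the minimizer at $s$ gives a smooth upper bound on $\Phi$ that touches it at $s$, so the two derivatives agree. By (23),
$$\frac{\Phi'(s)}{A^\vartheta}=\frac\vartheta AD_Y+\Big(\frac{\vartheta\beta}A+\beta'\Big)D_W-\frac\Xi2-\frac{\beta(1+\beta)}2\,\mathcal I .$$
The coefficients of $D_Y$ and $D_W$ are nonnegative, so (24) and (25) give
$$\frac{2\Phi'(s)}{A^\vartheta}\le-(1-\vartheta)\,\Xi+\omega(s)\,\mathcal I, \tag{26}$$
where
$$\omega(s)=\frac{\vartheta\beta^2}AK(A)+\Big(\frac{\vartheta\beta}A+\beta'\Big)K(s)-\beta(1+\beta).$$
The function $\omega$ does not depend on $V$. For $V=0$, the function $\Phi$ is constant by construction, and (26) is an equality with $\Xi=0$ and $\mathcal I>0$. Therefore $\omega\equiv0$. It follows that $\Phi$ is nonincreasing for every $V$.

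**Step 5: The endpoint.** As $s\uparrow T$, the product $\beta(s)D_W$ stays bounded by (19), so $D_W\to0$. By Pinsker's inequality, the law of $Y$ converges in total variation to that of $V+G_T$. Joint lower semicontinuity of relative entropy gives
$$\liminf_{s\uparrow T}F(\beta(s),s)\ge D_{P+T}(V+G_T).$$
Since $F$ is nondecreasing in $\beta$,
$$(P+B)^\vartheta F(\beta_0,B)\ge\Phi(B)\ge(P+T)^\vartheta D_{P+T}(V+G_T).$$
Together with Step 1, this proves (17). ∎

**Corollary 1.** *Let $V$ be finitely valued. Let $W$ be independent of $V$, with mean zero, finite second moment and finite entropy. For every $T>0$,*
$$h(V+W)\le h(V+G_T)+n\,g\Big(\frac{\mathbb E|W|^2}{nT}\Big).$$

*Proof.* Take $\alpha=1$ and $\beta_0=\beta$ in Lemma 3, and put $\rho=\beta/(1+\beta)$. As $P\to\infty$, the left side of (18) minus the right side tends to $\log(eT\rho^{1+\beta}/B)$.

Fix $0<r<e$ and set $B=rT\rho^{1+\beta}$, with $\beta$ small enough that $B<T$. Then (17) holds for all large $P$. Letting $P\to\infty$ and using (14), we get
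$$h(V+W)\le h(V+G_T)+\beta D_B(W).$$
As $\beta\to0$ we have $\beta/B\to1/(rT)$ and $\beta\log B\to0$. Letting $r\uparrow e$ afterwards gives
$$h(V+W)\le h(V+G_T)+\frac{\mathbb E|W|^2}{2eT}. \tag{27}$$
This is the claim when $q=\mathbb E|W|^2/(nT)\le e$.

If $q>e$, apply (27) with $T'=qT/e$ in place of $T$. The data processing inequality $I(V;V+G_{T'})\le I(V;V+G_T)$ gives $h(V+G_{T'})\le h(V+G_T)+\frac n2\log(q/e)$, and the claim follows. ∎

The constant $e$ in (27) cannot be increased, since $V=0$ and $W\sim\gamma_{eT}$ give equality.

### A. Proof of Theorem 1

Let $X_1,X_2$ be the transmitted codewords of a length-$n$ code. They are independent and finitely valued. Subtracting their means changes no mutual information and does not increase the powers, so we take them to be centered. Put
$$W_1=\sqrt a\,X_2+Z_1,\qquad W_2=\sqrt b\,X_1+Z_2,$$
so that $Y_i=X_i+W_i$. For reliable codes, Fano's inequality gives
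$$n(R_1+R_2)\le h(Y_1)-h(W_1)+h(Y_2)-h(W_2)+o(n). \tag{28}$$
Apply Corollary 1 with $V=X_1$, $W=W_1$ and $T=1/b$. Since $X_1+G_{1/b}$ has the law of $W_2/\sqrt b$ and $g$ is increasing,
$$h(Y_1)\le h(W_2)+\frac n2\log\frac1b+n\,g(bB_1).$$
Adding the symmetric bound on $h(Y_2)$ and substituting in (28) proves (3). ∎

### B. Proof of Theorem 2

TIN achieves $R(P_1,P_2)$, so only the converse is needed. We keep the notation of Section III-A. Writing each entropy by means of (14) gives the identity
$$\sum_{i=1}^2\big[h(Y_i)-h(W_i)\big]=nR(P_1,P_2)+\sum_{i=1}^2\lambda_i\big(\mathbb E|X_i|^2-nP_i\big)+\sum_{i=1}^2\big[D_{B_i}(W_i)-D_{A_i}(Y_i)\big]. \tag{29}$$
Since $m_i<1$, (10) gives $\lambda_i>0$. The middle sum is therefore nonpositive.

Apply Lemma 3 with $V=X_1$, $W=W_1$ and
$$P=P_1,\quad B=B_1,\quad T=1/b,\quad \alpha=1/\mu_1,\quad \beta_0=1/\mu_2-1 .$$
Here $(P+T)/(P+B)=1/m_1$, so $B<T$ and $\alpha$ lies in the allowed range. Also $x_B=x_1$ and $x_T=m_1x_1$, so (18) is (5) with $i=1$. By scaling, $D_{P+T}(X_1+G_T)=D_{B_2}(W_2)$. Hence
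$$D_{A_1}(Y_1)+\Big(\frac1{\mu_2}-1\Big)D_{B_1}(W_1)\ge\frac1{\mu_1}D_{B_2}(W_2).$$
In the same way, (5) with $i=2$ gives
$$D_{A_2}(Y_2)+\Big(\frac1{\mu_1}-1\Big)D_{B_2}(W_2)\ge\frac1{\mu_2}D_{B_1}(W_1).$$
All terms are finite. Adding the two inequalities shows that the last sum in (29) is nonpositive. Then (28) gives $C\le R(P_1,P_2)$. ∎

### C. Proof of Theorem 3

(i) Write $\mathbf P=(P_1,P_2)$, $\mathbf p=(p_1,p_2)$ and $\boldsymbol\lambda=(\lambda_1,\lambda_2)$. Use TIN with powers $\mathbf p$ for a small fraction $\tau$ of the time, and with powers $\mathbf P-\frac\tau{1-\tau}(\mathbf p-\mathbf P)$ for the rest. This meets the power constraints and achieves
$$R(\mathbf P)+\tau\big[R(\mathbf p)-R(\mathbf P)-\langle\boldsymbol\lambda,\mathbf p-\mathbf P\rangle\big]+O(\tau^2).$$
So $C=R(\mathbf P)$ forces (11).

By (11), the Hessian of $R$ at $\mathbf P$ is negative semidefinite. In the direction $(1,-b)$ this says
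$$\frac{b^2}{B_2^2}+\frac{a^2b^2}{B_1^2}\le\frac{(1-ab)^2}{A_1^2},$$
so $m_1<1$. Likewise $m_2<1$, and hence $\lambda_1,\lambda_2>0$. Also $2\lambda_2=1/A_2+a/A_1-a/B_1<1$. We may therefore take $\mathbf p=(0,\frac1{2\lambda_2}-1)$ in (11), which gives
$$1+\log\Big(2\lambda_2\frac{A_1A_2}{B_1B_2}\Big)\ge2\lambda_2+2\langle\boldsymbol\lambda,\mathbf P\rangle>0. \tag{30}$$
By (4) and (10),
$$2\lambda_2\frac{A_1A_2}{B_1B_2}=\frac{m_1(1-aB_2)}{u_1^2}+\frac{m_2}{B_2}\le\frac1{u_1^2}+\frac1{B_2}.$$
This proves the first inequality in (12), and the second is symmetric. For a symmetric IC, $2\lambda_i=1/(AB)$ and (30) becomes (13).

(ii) The negative statement follows from (12). For the positive one, we may assume $\epsilon<e$. Let $\max_iu_i^2\le e-\epsilon$ and $B_*=\min\{B_1,B_2\}$. Below, $o(1)$ tends to zero as $B_*\to\infty$, uniformly over such channels.

We have $bB_1=u_1^2/B_1\le e/B_*$ and likewise $aB_2\le e/B_*$. So $m_1,m_2<1$ when $B_*>e$. In the notation of (9), $e^{-z'}\le1/B_*$ and
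$$e^{-z''}\le\frac{B_1}{P_1}+\frac1{B_1}=\frac{bB_1}{B_2-1}+\frac1{B_1}=o(1).$$
Thus $z',z''\to\infty$. By (8), $\psi(z)\ge z-1$ and
$$\psi(z')+\psi(z'')-\psi(z)\le z'+z''-z-1+o(1).$$
Moreover,
$$e^{z'+z''-z}\le\frac{B_1^2B_2}{P_1(1-aB_2)}=\frac{u_1^2B_2}{(B_2-1)(1-aB_2)}\le(e-\epsilon)(1+o(1)).$$
Hence $\psi(z')+\psi(z'')<\psi(z)$ for large $B_*$. This is (6) for $i=1$, and the case $i=2$ is symmetric. Theorem 2 completes the proof. ∎

### D. Proof of Theorem 4

The upper bound is Theorem 1, since $bB_1\to q_1$ and $aB_2\to q_2$.

For the lower bound, fix $0<\delta<1$ and put
$$R_0=\tfrac12\log\tfrac1{ab},\qquad r_i=\max\{q_i,e\},\qquad \tau_i=(1-\delta)q_i/r_i .$$
User 2 *bursts* with power $r_1/(ab)$ for a fraction $\tau_1$ of the time. User 1 bursts with power $r_2/(ab)$ for a fraction $\tau_2$. Arrange the schedule so that both burst for a fraction $\tau_1\tau_2$. There are three kinds of slots.

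- *Neither user bursts.* Both use TIN with power $\delta\min\{q_1,q_2\}/(2ab)$. The sum rate is $R_0+o(1)$.

- *One user bursts.* The other is silent. The sum rate is $R_0+\frac12\log r_i+o(1)$, where $r_i/(ab)$ is the burst power.

- *Both users burst.* We use Han–Kobayashi rate splitting [5], with private powers $\delta/b$ for user 1 and $\delta/a$ for user 2. Receiver 1 decodes its own common message, then the other common message, then its private message. The three signal-to-interference-plus-noise ratios are
$$\frac{r_2/(ab)-\delta/b}{(r_1+\delta)/b+1}\to\infty,\qquad \frac{r_1/b-\delta}{\delta/b+\delta+1}\to\frac{r_1}\delta,\qquad \frac{\delta}{b(1+\delta)} .$$
Receiver 2 proceeds symmetrically. The common rates $\frac12\log(r_i/\delta)$ are eventually decodable at both receivers. The sum rate is then at least $R_0+\frac12\log(r_1r_2)-\log(1+\delta)$.

The average power of user 2 is at most $(1-\delta/2)q_1/(ab)$, which is eventually below $P_2$. The same holds for user 1. Since $\frac{q_i}{2r_i}\log r_i=g(q_i)$, averaging over the slots gives
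$$C\ge R_0+(1-\delta)\big[g(q_1)+g(q_2)\big]-\log(1+\delta)+o(1).$$
Letting $\delta\to0$ proves the theorem. ∎

## IV. Numerical Examples

Table II lists, for symmetric ICs, the value of $a$ at which each condition becomes an equality. The entries are rounded. The powers $0.1$, $6$ and $5000$ are those used in the examples of [1].

**Table II. Thresholds on $a$ for symmetric ICs.**

| $P$ | [1]–[3], eq. (1) | [4], eq. (2) | Theorem 2, eq. (7) | Necessary, eq. (13) |
|---|---|---|---|---|
| $0.1$ | 0.2385 | 0.4668 | 0.4702 | 0.4771 |
| $6$ | 0.0987 | 0.1667 | 0.1813 | 0.2037 |
| $100$ | 0.0230 | 0.0371 | 0.0438 | 0.0494 |
| $5000$ | 0.002023 | 0.003224 | 0.004165 | 0.004446 |
| $10^6$ | $6.23\times10^{-5}$ | $9.90\times10^{-5}$ | $1.353\times10^{-4}$ | $1.379\times10^{-4}$ |

On asymmetric channels, the free parameters in (5) can give a much larger gain. Take $b=1/4$, $P_1=10^4$ and $P_2=1$. Condition (2) requires $a<1.2\times10^{-7}$.

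Theorem 2 covers $a=5\times10^{-6}$, for which $u_2^2>31$. Here $m_1\approx0.99970$ and $m_2\approx0.01251$, and we choose $\mu_1=m_1$ and $\mu_2=0.7$. For $i=1$, the two sides of (5) are about $7.55$ and $8.21$. For $i=2$, (5) follows from $\Lambda(mx)\le m\Lambda(x)$ for $0\le m\le1$, together with $m_2^2/\mu_2+m_1<1$.

## V. Conclusions and Extensions

A sharp comparison between arbitrary and Gaussian additive noise gives a noisy-interference regime that is larger than (2) and asymptotically exact at high INR. It also determines the constant term of the sum-rate capacity at the critical scaling.

We conjecture that the power-control condition (11) is sufficient for noisy interference at all powers. We have not proved this, and the last two columns of Table II show the gap that remains. Lemma 3 cannot be improved in its stated range, so the loss lies in how it is applied. It does not use the fact that $W_i$ contains unit-variance Gaussian noise. The two inequalities added in Section III-B are also not both tight when one user transmits alone.

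A proof of the conjecture cannot rest on a general optimality of Gaussian Han–Kobayashi signaling. Wydaeghe [16] has given a channel on which non-Gaussian inputs achieve a larger sum rate.
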